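\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\begin{document}

\title{Exact Ground States and a Locked Multi-fold Vortex Lattice Phase of Rashba Bose-Einstein Condensates in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine ground states of a two-dimensional Rashba condensate in a square optical lattice, using neither an ansatz nor a tight-binding approximation. When the Rashba ring passes through the corners of the Brillouin zone, a spin-independent interaction above an explicit threshold screens a lattice of any depth completely, and we find all ground states in closed form. We then prove that the multi-fold vortex lattice, previously seen numerically at one value of the spin-orbit coupling, is the Gross-Pitaevskii ground state on an open region of parameters that does not shrink with the system size. Its width in the coupling is of order $\sqrt{g_{\uparrow\downarrow}-g}$. Above the screening threshold the vortex lattice takes a new nematic form, in which fourfold symmetry is broken and all vortex cores are filled.
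\end{abstract}

\maketitle

\textit{Introduction.---}
Vortex lattices in superfluids normally require rotation or a magnetic field. Spin-orbit (SO) coupling, now realized in Bose-Einstein condensates (BECs) in one and two dimensions~\cite{lin,wu2016}, offers another route. A Rashba BEC forms plane waves or stripes in free space~\cite{wang} and half-quantum vortices in a trap~\cite{wu2011}.

Rashba BECs in optical lattices have been studied mainly by numerical and variational methods. In the weakly interacting tight-binding model, plane waves and stripes were found to be favored over a superposition of all four band minima~\cite{cole,review}. Sakaguchi and Li computed vortex lattices in the continuum model~\cite{sakaguchi}, and arrays of half-vortex solitons were recently computed in Zeeman lattices~\cite{konotop}. Li and Chen~\cite{lichen} found a multi-fold vortex lattice, their phase VIII, which combines half-quantum vortices, vortex-antivortex pairs and fundamental vortices. They obtained it on $8\times8$ cells at the single coupling $\lambda=1.3\pi$, where the band minimum of their lattice reaches the corner of the Brillouin zone (BZ). Such a calculation does not decide whether the state is a phase of a large system or a fine-tuned point.

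Exact solutions in which the mean field cancels the lattice go back to Bronski \textit{et al.}~\cite{bronski}. Without SO coupling they include vortex-antivortex lattices~\cite{bradley}, which are excited states. With SO coupling they are known in one dimension~\cite{wei,luo}. In this work we show that in two dimensions Rashba coupling turns vortex lattices of this type into global minimizers, and we use them to establish the phase.

There are three main results.
(I) For spin-independent interaction above a threshold, all ground states at $\lambda=\sqrt2\pi$ are explicit, for every lattice depth.
(II) In a range below the threshold, a fourfold symmetric vortex lattice is a ground state at a shifted coupling.
(III) A small excess of $g_{\uparrow\downarrow}$ over $g$ widens both couplings into windows of width of order $\sqrt{g_{\uparrow\downarrow}-g}$. There the ground state is exactly periodic and unique up to symmetry.
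The two resulting phases are summarized in Table~\ref{tab}.

\begin{table}[b]
\caption{The two locked phases. Here $\tau=V_0-G/2$, and the last two entries for $G>2V_0$ hold up to $O(|\lambda-\lambda_*|+\kappa)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $0<\tau<\tau_0$ & $G>2V_0$\\ \hline
Center $\lambda_*$ of window & $\sqrt2\pi+O(\tau)$ & $\sqrt2\pi$\\
Rotation symmetry & fourfold & twofold\\
Ground states up to phase & 2 & 4\\
Density at a crest & 0 & $1-2V_0/G$\\
Momentum imbalance & 0 & $\sqrt{1-4V_0^2/G^2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Model and Methods.---}
We use the model of Ref.~\cite{lichen}, with $\hbar$, the mass and the lattice period equal to one. The single particle Hamiltonian is $p^2/2+\lambda D-V_0h$, where $\lambda,V_0>0$ and
\[
D=\sigma_xp_x+\sigma_yp_y,\qquad h=\cos2\pi x+\cos2\pi y .
\]
The interaction density is $gn_\uparrow^2+gn_\downarrow^2+2g_{\uparrow\downarrow}n_\uparrow n_\downarrow$. The system is a torus of $L\times L$ cells with $L$ even and mean density $n$.

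Write $\psi=(u,w)$, $\rho=|u|^2+|w|^2$ and $S=|u|^2-|w|^2$. We normalize $\langle\rho\rangle=1$, where brackets denote spatial averages. Up to a constant and a factor $n$, the Gross-Pitaevskii (GP) energy is
\begin{equation}
E[\psi]=\int\Big[\tfrac12|(D+\lambda)\psi|^2-V_0h\rho+\tfrac G2\rho^2-\tfrac\kappa2S^2\Big],
\label{E}
\end{equation}
with $G=n(g+g_{\uparrow\downarrow})$ and $\kappa=n(g_{\uparrow\downarrow}-g)$. We assume $G>\kappa\ge0$. A ground state is a global minimizer among all normalized spinors on the torus. The letters $c,C$ denote positive constants independent of $L$.

Time reversal, the quarter turn and an antiunitary mirror,
\begin{gather*}
T\psi=(-\bar w,\bar u),\qquad R\psi(x,y)=\mathrm{diag}(1,i)\,\psi(y,-x),\\
\Theta\psi(x,y)=\sigma_z\bar\psi(x,-y),
\end{gather*}
commute with $D$ and preserve $E$. They obey $TR=-iRT$ and $T\Theta=-\Theta T$. Parity is $P=R^2$. At $\kappa=0$ the energy is also invariant under $\psi\to\alpha\psi+\beta T\psi$ with $|\alpha|^2+|\beta|^2=1$, the Kramers degeneracy familiar from Ref.~\cite{wu2011}.

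The matrix $Y[\psi]=(\psi,T\psi)$ is a quaternion of modulus $|\psi|$. Thus $YY^\dagger=\rho$, and moduli multiply under matrix products.

Let $X$ be the space of spinors that change sign under $x\to x+1$ and under $y\to y+1$. These are the Bloch states at the BZ corner.

Suppose that $\kappa=0$ and that $\Phi$ solves the GP equation $A\Phi=0$, where
\[
A=\tfrac12(D+\lambda)^2+W,\qquad W=-V_0h+G\rho_\Phi-\mu .
\]
Then every $\psi$ satisfies
\begin{align}
F_*[\psi]&\equiv E[\psi]-E[\Phi]-\mu\int(\rho-\rho_\Phi)\nonumber\\
&=\int\psi^\dagger A\psi+\frac G2\int(\rho-\rho_\Phi)^2 .
\label{F}
\end{align}
Hence a normalized $\Phi$ is a ground state whenever $A\ge0$.

\textit{Exact ground states.---}
Let $\lambda_0=\sqrt2\pi$, $\mathbf K_1=(\pi,\pi)$, $\mathbf K_2=(-\pi,\pi)$ and $\xi_j=\mathbf K_j\cdot\mathbf r$. Define
\[
f_j=\big(\cos\xi_j,\,-ie^{i\theta_j}\sin\xi_j\big),\qquad\theta_1=\tfrac\pi4,\quad\theta_2=\tfrac{3\pi}4 .
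\]
These spinors satisfy $(D+\lambda_0)f_j=0$, $|f_j|=1$ and $2\,\mathrm{Re}f_1^\dagger f_2=h$, and $R$ exchanges them. Together with $Tf_j$ they span the kernel $X_0$ of $D+\lambda_0$ in $X$.

\textbf{Result I.} \textit{Let $\kappa=0$ and $G\ge2V_0$. Then $E/L^2\ge G/2-V_0^2/2G$, and this bound is attained if and only if $\lambda=\lambda_0$. At $\lambda_0$ the ground states are exactly $\alpha\Phi+\beta T\Phi$ and $\alpha R\Phi+\beta TR\Phi$, with $|\alpha|^2+|\beta|^2=1$ and}
\begin{equation}
\Phi=r_1f_1+r_2f_2,\quad r_{1,2}^2=\tfrac12\Big(1\pm\sqrt{1-4V_0^2/G^2}\Big).
\label{Phi}
\end{equation}

\textit{Proof.} Let $\rho_0=1+V_0h/G$ be the Thomas-Fermi density. Completing the square gives
\[
\frac E{L^2}=\frac G2-\frac{V_0^2}{2G}+\frac12\big\langle|(D+\lambda)\psi|^2+G(\rho-\rho_0)^2\big\rangle .
\]
Equality in the bound means $(D+\lambda)\psi=0$ and $\rho=\rho_0$. At $\lambda_0$ the spinor~(\ref{Phi}) solves both equations, because its density is $r_1^2+r_2^2+r_1r_2h$ and $r_1r_2=V_0/G$.

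Conversely, let $(D+\lambda)\psi=0$. The Fourier coefficients of $Y$ lie on the ring $|\mathbf k|=\lambda$ and obey $\hat Y(\mathbf k)=\Pi_{\mathbf k}\hat Y(\mathbf k)$, where $\Pi_{\mathbf k}=(1-\boldsymbol\sigma\cdot\mathbf k/|\mathbf k|)/2$. For $\mathbf k'\ne\pm\mathbf k$ on the ring, the only other ordered pair with the chord $\mathbf k-\mathbf k'$ is $(-\mathbf k',-\mathbf k)$. Thus $YY^\dagger=\rho$ gives
\[
\hat Y(\mathbf k)\hat Y(\mathbf k')^\dagger+\hat Y(-\mathbf k')\hat Y(-\mathbf k)^\dagger=\hat\rho(\mathbf k-\mathbf k').
\]
The matrix $\Omega_{\mathbf k\mathbf k'}=\Pi_{\mathbf k}\Pi_{\mathbf k'}/\mathrm{tr}(\Pi_{\mathbf k}\Pi_{\mathbf k'})$ satisfies $\Omega_{\mathbf k\mathbf k'}\Pi_{\mathbf k}=\Pi_{\mathbf k}$ and $\Omega_{\mathbf k\mathbf k'}\Pi_{-\mathbf k'}=0$. Multiplying by it on the left, we get
\begin{equation}
\hat Y(\mathbf k)\hat Y(\mathbf k')^\dagger=\hat\rho(\mathbf k-\mathbf k')\,\Omega_{\mathbf k\mathbf k'} .
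\label{chord}
\end{equation}
So the density determines each interference term separately. A related uniqueness theorem for scalar Helmholtz waves is given in Ref.~\cite{jaming}.

Now impose $\rho=\rho_0$. The part of $Y$ carried by a diameter $\pm\mathbf k$ is a quaternion of constant modulus, since opposite waves have orthogonal spinors. Two occupied diameters therefore have a nonzero product. By Eq.~(\ref{chord}), one of $\mathbf k\pm\mathbf k'$ is then $\pm(2\pi,0)$ or $\pm(0,2\pi)$. Different pairs of diameters have different chords, so at most two diameters are occupied. They must produce both harmonics of $h$. Hence they are $\pm\mathbf K_1$ and $\pm\mathbf K_2$, and $\lambda=\lambda_0$.

We can now write $Y=Y[f_1]a_1+Y[f_2]a_2$ with constant quaternions $a_j$. Here $|a_1|^2+|a_2|^2=\langle\rho\rangle$, and $a_1a_2^\dagger$ is a linear function of $\rho$ by Eq.~(\ref{chord}). Comparison with $\Phi$ gives
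\begin{equation}
|a_1|^2+|a_2|^2=1,\qquad a_1a_2^\dagger=r_1r_2 .
\label{quat}
\end{equation}
Thus $(a_1,a_2)$ is $(r_1,r_2)$ or $(r_2,r_1)$ times a common unit quaternion. $\square$

At the threshold $G=2V_0$ the two families merge. They are then generated by the fourfold symmetric state $\Phi_0=(f_1+f_2)/\sqrt2$, whose density $1+h/2$ vanishes at the crests of the potential.

\textit{Single particle spectrum.---}
For $G<2V_0$ the screening is incomplete, and we need the bands of $A$ in the residual lattice $W$. A $P$-even solution $\Phi\in X$ forms a Kramers doublet with $T\Phi$. Away from the corner the doublet splits linearly, with velocity
\begin{equation}
v=\big\langle(T\Phi)^\dagger(p_x+\lambda\sigma_x)\Phi\big\rangle
\label{v}
\end{equation}
along $x$. The diagonal elements of the velocity vanish by parity. The corner can therefore be the band minimum only if $v=0$.

\textbf{Result II.} \textit{There is $\tau_0(G)>0$, bounded away from zero for bounded $G$, with the following property. Let $\kappa=0$ and $0<\tau\equiv V_0-G/2<\tau_0$. At a coupling $\lambda_*=\lambda_0+O(\tau)$ there is a normalized solution $\Phi=\Phi_0+O(\tau)$ in $X$ with $R\Phi=\Phi$. Its lowest band is at least $c|\mathbf q|^2$ at displacement $\mathbf q$ from the corner, and the kernel of $A$ is spanned by $\Phi$ and $T\Phi$. The ground states are exactly $\alpha\Phi+\beta T\Phi$ with $|\alpha|^2+|\beta|^2=1$.}

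The proof is in Appendix B. For a sufficiently shallow lattice, Results I and II together cover every $G>0$.

\textit{Ground state phase diagram.---}
Fix $V_0$ and $G$ with either $G>2V_0$ or $0<\tau<\tau_0$. In the first case set $\lambda_*=\lambda_0$ and take $\Phi$ from Eq.~(\ref{Phi}). In the second take $\lambda_*$ and $\Phi$ from Result II. Put $\varepsilon=|\lambda-\lambda_*|+\kappa$.

\textbf{Result III.} \textit{There are $c_1,c_2,\varepsilon_0>0$, independent of $L$ and locally uniform in $(V_0,G)$, such that the following holds for $\varepsilon\le\varepsilon_0$.}

(a) \textit{If $\kappa>0$ and $|\lambda-\lambda_*|\le c_1\sqrt\kappa$, then for every even $L$ the ground states are exactly $\Psi$, $T\Psi$, $R\Psi$ and $TR\Psi$, times a constant phase. Here $\Psi\in X$ does not depend on $L$, $P\Psi=\Psi$, and $\Psi=\Phi+O(\varepsilon)$ in $C^2$. For $G<2V_0$ we have $R\Psi=\Psi$. For $G>2V_0$ the four states are distinct.}

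(b) \textit{If $|\lambda-\lambda_*|>c_2\sqrt\kappa$, then no ground state lies in $X$ once $L\ge C/|\lambda-\lambda_*|$.}

So the corner state is a fine-tuned point when $g_{\uparrow\downarrow}=g$, and a phase when $g_{\uparrow\downarrow}$ is slightly larger than $g$. The mechanism is that of a commensurate lock-in~\cite{dzyal}. A twist within the Kramers doublet gains an energy of order $(\lambda-\lambda_*)^2$, while the doublet has an easy axis of strength $\kappa$.

To find this axis, let $(u,w)$ be $P$-even, so that $u$ is even and $w$ is odd. Put $m=|\alpha|^2-|\beta|^2$. The state $\alpha(u,w)+\beta T(u,w)$ has spin density
\begin{equation}
S=m(|u|^2-|w|^2)-4\,\mathrm{Re}(\alpha\bar\beta uw).
\label{S}
\end{equation}
The two terms have opposite parity, so their product averages to zero. For the spinor~(\ref{Phi}), with $\chi=\arg(\alpha\bar\beta)+3\pi/4$, the second term equals
\[
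2\sqrt{1-m^2}\,u\,(r_1\cos\chi\sin\xi_1-r_2\sin\chi\sin\xi_2).
\]
Averaging over $\xi_1$ and $\xi_2$ gives
\begin{equation}
\langle S^2\rangle=\tfrac12-\tfrac12(1-m^2)\big(r_2^4\cos^2\chi+r_1^4\sin^2\chi\big).
\label{aniso}
\end{equation}
Thus $\kappa>0$ selects the parity eigenstates $m=\pm1$.

The proof must also exclude long spirals, domain walls and defects on arbitrarily large tori. Let $\mathcal M$ be the set of ground states at $(\lambda,\kappa)=(\lambda_*,0)$, and let $U_z=z+[-1,1]^2$ for each lattice site $z$. The key estimate, in the spirit of geometric rigidity in elasticity~\cite{fjm}, is
\begin{equation}
F_*[\psi]\ge c\sum_z\min_{\Xi\in\mathcal M}\|\psi-\Xi\|^2_{H^1(U_z)} .
\label{rigid}
\end{equation}
It holds for all $\psi$ with $\sup|\psi|\le C_0$, normalized or not, and $c$ depends only on $V_0$, $G$ and $C_0$. Appendices A and B prove it in the two regimes. Appendix C derives Result III from it.

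\textit{Multi-fold vortex lattices.---}
The lower component of Eq.~(\ref{Phi}) is a constant phase times $r_1\sin\xi_1+ir_2\sin\xi_2$. It vanishes only at the wells $\mathbb Z^2$ and the crests $\mathbb Z^2+(\frac12,\frac12)$. Its Jacobian is $\pi^2r_1r_2h$, so the zeros are simple, with winding $+1$ at wells and $-1$ at crests.

Simple zeros persist under $C^1$-small changes, and no others appear. The lower component of $\Psi$ is odd and antiperiodic, which pins its zeros to the same points. Taking $\tau_0$ and $\varepsilon_0$ small, we conclude the following throughout the locked phase. The spin-up component of $T\Psi$ has exactly one antivortex at each well, exactly one vortex at each crest, and no other zero. The spin-down component fills the cores at the wells, so these are half-quantum vortices.

The crests distinguish the two phases. For $G<2V_0$, $R$ symmetry and antiperiodicity give $u(\frac12,\frac12)=u(-\frac12,\frac12)=-u(\frac12,\frac12)$. Both components then vanish at the crests, which carry fundamental vortices with empty cores. This is the arrangement of vortices reported for phase VIII in Ref.~\cite{lichen}. For $G>2V_0$ the crest density is $1-2V_0/G+O(\varepsilon)$, so every vortex is half-quantum.

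\textit{Momentum distribution of ground state.---}
For $G<2V_0$ the four corners carry equal weight. For $G>2V_0$ the weights are $r_1^2/2$ at $\pm\mathbf K_1$ and $r_2^2/2$ at $\pm\mathbf K_2$, up to $O(\varepsilon)$. The imbalance between the diagonals is the nematic order parameter. At $\kappa=0$ and $\lambda=\lambda_*$ it equals $\sqrt{1-4V_0^2/G^2}$ and sets in continuously at $G=2V_0$. For the depth $V_0=5$ of Ref.~\cite{lichen}, this threshold is $G=10$.

The exact family also contains a three-peak state. Equation~(\ref{aniso}) is smallest at $m=0$, $\chi=\pi/2$. There $\alpha f_1+\beta Tf_1$ is a single plane wave, while $\alpha f_2+\beta Tf_2$ has two equal waves. The weights are $r_1^2,r_2^2/2,r_2^2/2$. At the threshold their ratio is $2:1:1$, as observed for $g_{\uparrow\downarrow}<g$ in phase IV of Ref.~\cite{lichen}. We do not prove a ground state theorem for that sign.

\textit{Conclusions.---}
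A Rashba condensate whose ring passes through the BZ corners has closed-form ground states at every lattice depth. Starting from them, we proved that the multi-fold vortex lattice is a phase of the continuum GP model at every even system size. We also found the square-root law for its width and a nematic form of the phase. The constants $\tau_0$, $\varepsilon_0$, $c_1$ and $c_2$ were not evaluated. In particular, the results do not fix $\lambda_*$ for weak interaction at $V_0=5$, and the line $G=2V_0$ is treated only at $\kappa=0$.

\textit{Appendix A: Rigidity for $G>2V_0$.---}
Here $A=\frac12(D+\lambda_0)^2$ and $\rho_\Phi=\rho_0$. Call a function \emph{negligible} if its $L^2$ norm on the torus is at most $C\sqrt{F_*}$. Then $(D+\lambda_0)Y$, $(|p|-\lambda_0)Y$ and $\rho-\rho_0$ are negligible.

Linear and bilinear Fourier multipliers with smooth compactly supported symbols have integrable kernels. Uniformly in $L$, the linear ones are bounded on $L^2$ and $L^\infty$, and the bilinear ones map $L^2\times L^\infty$ to $L^2$. Let $\zeta$ be a radial cutoff, equal to one near the ring and supported in an annulus. Then $Z=\zeta(\mathbf p)\Pi_{\mathbf p}Y$ is bounded and $Y-Z$ is negligible.

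Let $\varphi,\varphi'\in C_c^\infty$ be real and even, with supports that have no common point on the ring. For $\mathbf k,\mathbf k'$ on the ring define
\[
J(\mathbf k-\mathbf k')=\varphi(\mathbf k)\varphi'(\mathbf k')\Omega_{\mathbf k\mathbf k'}+\varphi(\mathbf k')\varphi'(\mathbf k)\Omega_{-\mathbf k',-\mathbf k},
\]
and extend $J$ by zero. Its support avoids $\mathbf k'=\pm\mathbf k$. Elsewhere the chord map is a local diffeomorphism, so $J\in C_c^\infty$.

By the two properties of $\Omega$, the symbol
\[
\big[\varphi(\mathbf k)\varphi'(\mathbf k')-J(\mathbf k-\mathbf k')\big]\zeta(\mathbf k)\zeta(\mathbf k')\Pi_{\mathbf k}
\]
vanishes when both momenta lie on the ring. It therefore equals $(|\mathbf k|-\lambda_0)b_1+(|\mathbf k'|-\lambda_0)b_2$ with $b_j\in C_c^\infty$. Hence $(\varphi(\mathbf p)Z)(\varphi'(\mathbf p)Z)^\dagger-J(\mathbf p)(ZZ^\dagger)$ is negligible, and so is
\[
(\varphi(\mathbf p)Y)(\varphi'(\mathbf p)Y)^\dagger-J(\mathbf p)\rho_0 .
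\]
For $\psi=\Phi$ the last expression is zero. Real even multipliers commute with $T$, so both factors are quaternions. Taking moduli shows that
\begin{equation}
|\varphi(\mathbf p)\psi|\,|\varphi'(\mathbf p)\psi|-|\varphi(\mathbf p)\Phi|\,|\varphi'(\mathbf p)\Phi|
\label{prod}
\end{equation}
is negligible.

Choose even cutoffs $\varphi_j$ on small discs about $\pm\mathbf K_j$, equal to one at the centers, and let $\psi_j=\varphi_j(\mathbf p)\psi$. By Eq.~(\ref{prod}), $|\psi_1||\psi_2|-r_1r_2$ is negligible.

Suppose that $\varphi$ vanishes at the four corners and that its support misses that of $\varphi_1$. Then $|\varphi(\mathbf p)\psi||\psi_1|$ is negligible. Multiplying by the bounded function $|\psi_2|$ shows that $r_1r_2\,\varphi(\mathbf p)\psi$ is negligible. The same holds with $1$ and $2$ exchanged. By a partition of unity it holds for $\varphi=(k_x^2-k_y^2)\zeta$.

For this $\varphi$, the sum $\varphi^2+(|\mathbf k|-\lambda_0)^2$ is at least $c$ times the squared distance from $\mathbf k$ to the nearest corner. Split the spectrum of $\psi$ into quadrants, $\psi=\sum_{\mathbf K}e^{i\mathbf K\cdot\mathbf r}\eta_{\mathbf K}(\mathbf r)$. By Plancherel's theorem, $\nabla\eta_{\mathbf K}$ and $(\boldsymbol\sigma\cdot\mathbf K+\lambda_0)\eta_{\mathbf K}$ are negligible.

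Let $\Xi_z$ be the $L^2(U_z)$ projection of $\psi$ on the finite-dimensional space $X_0$. It is bounded, and the Poincar\'e inequality gives
\[
\sum_z\Big(\|\psi-\Xi_z\|_{H^1(U_z)}^2+\||\Xi_z|^2-\rho_0\|^2_{L^2(U_z)}\Big)\le CF_* .
\]
The quaternions of $\Xi_z$ satisfy Eq.~(\ref{quat}) up to an error $C\||\Xi_z|^2-\rho_0\|$. Hence $(|a_1|\pm|a_2|)^2=(r_1\pm r_2)^2$ with the same accuracy. Since $r_1>r_2>0$, the distance from $\Xi_z$ to $\mathcal M$ is bounded by a constant times that error. This proves Eq.~(\ref{rigid}).

\textit{Appendix B: Proof of Result II and rigidity for $G<2V_0$.---}
Until the last step, the constants are uniform for small $\tau$ and for $G$ in a bounded subset of $[0,\infty)$.

\emph{1. The solution.} Work in the real subspace of $X$ fixed by $R$ and $\Theta$. It meets $X_0$ in $\mathbb R\Phi_0$, because $R$ permutes the four corner waves cyclically.

At $\tau=0$, $\Phi_0$ solves the GP equation for every $\lambda$, with $W=-(\lambda-\lambda_0)^2/2$. At $\lambda_0$ the linearization has the quadratic form
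\[
\tfrac12\|(D+\lambda_0)\eta\|^2+2G\|\mathrm{Re}\,\Phi_0^\dagger\eta\|^2 ,
\]
which is coercive on the orthogonal complement of $\Phi_0$. The implicit function theorem gives a smooth family of normalized solutions $\Phi(\lambda,\tau)$.

The operator $p_x+\lambda\sigma_x$ is odd under $\Theta$, and $R$ turns it into $p_y+\lambda\sigma_y$. Therefore $v$ is real and its analog along $y$ is $iv$. We also have $p_x+\lambda\sigma_x=\frac12\{\sigma_x,D+\lambda\}$, so for every spinor of the form~(\ref{Phi})
\begin{equation}
v=(\lambda-\lambda_0)\langle u^2-w^2\rangle=\frac{\lambda-\lambda_0}2\big[1+i(r_1^2-r_2^2)\big].
\label{v0}
\end{equation}
In particular $v=(\lambda-\lambda_0)/2$ at $\tau=0$. Hence $v$ has a simple zero $\lambda_*=\lambda_0+O(\tau)$, at which the whole velocity matrix of the doublet vanishes.

\emph{2. The residual lattice.} At $\lambda_*$ we have $W=\tau W_1+O(\tau^2)$. Let $\eta=\partial_\tau\Phi$ at $(\lambda_0,0)$ and $\rho_1=2\,\mathrm{Re}\,\Phi_0^\dagger\eta$, so that $\langle\rho_1\rangle=0$. Then
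\[
\tfrac12(D+\lambda_0)^2\eta+W_1\Phi_0=0,\qquad W_1=-h+G\rho_1-\partial_\tau\mu .
\]
Pairing the first equation with $\Phi_0$ and with $\eta$ gives
\[
\langle W_1\rangle=-\tfrac12\langle W_1h\rangle,\qquad\langle W_1\rho_1\rangle=-\langle|(D+\lambda_0)\eta|^2\rangle .
\]
Pairing the second with $W_1-\langle W_1\rangle$ then gives
\[
\gamma\equiv\langle W_1\rangle=\tfrac12\mathrm{Var}\,W_1+\tfrac G2\langle|(D+\lambda_0)\eta|^2\rangle .
\]
If $\gamma=0$, then $W_1=0$. This forces $\eta\in\mathbb R\Phi_0$, so $\eta=0$ and $h$ is constant, which is false. Thus $\gamma>0$.

The states $(f_1\pm f_2)/\sqrt2$ and their Kramers partners have four different eigenvalues of $R$, and densities $1\pm h/2$. So $W_1$, compressed to $X_0$, has the eigenvalues $0,0,2\gamma,2\gamma$.

\emph{3. The bands.} Let $A(\mathbf q)$ be the Bloch operator at displacement $\mathbf q\in[-\pi,\pi]^2$ from the corner, acting on $X$.

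For $|\mathbf q|\le q_0$, all waves have kinetic energy at least $c$, except the four of lower helicity near the corners. The Schur complement of $A(\mathbf q)$ on these four has the form
\[
\Sigma=\Sigma_0+\tau\Sigma_1,\qquad\Sigma_0=\mathrm{diag}\,\tfrac12(|\mathbf K+\mathbf q|-\lambda_0)^2,
\]
with $\Sigma_1(\mathbf q)$ bounded in $C^2$. The matrix $\Sigma(0)$ has two eigenvalues $2\gamma\tau+O(\tau^2)$. It also has a two-dimensional kernel, which comes from $\Phi$ and $T\Phi$. On this kernel $\nabla\Sigma(0)$ is the velocity matrix, which is zero.

Split $a\in\mathbb C^4$ as $a_\parallel+a_\perp$, with $a_\parallel$ in the kernel. Taylor's formula and Young's inequality give
\[
a^\dagger\Sigma a\ge\gamma\tau|a_\perp|^2+a^\dagger\Sigma_0a-C\tau q^2|a|^2 .
\]
We have $0\le\Sigma_0\le Cq^2$. Also $a_\parallel^\dagger\Sigma_0a_\parallel\ge cq^2|a_\parallel|^2$, since $a_\parallel$ has half its weight on each diagonal, up to $O(\tau)$. Hence, for any $t\in[0,1]$,
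\[
a^\dagger\Sigma_0a\ge tq^2\big(\tfrac c2|a_\parallel|^2-C|a_\perp|^2\big).
\]
Choosing $t=\min(1,\gamma\tau/2Cq^2)$ yields $\Sigma\ge c\min(q^2,\tau)-C\tau q^2$. The first term dominates when $q_0$ and $\tau$ are small.

Now let $|\mathbf q|\ge q_0$. Two points of the ring $|\mathbf k|=\lambda_0$ differ by a nonzero reciprocal vector only if both are corners. By compactness, for small $\tau$ all waves but at most one have kinetic energy above a constant depending on $q_0$. The exceptional wave has diagonal element at least $\gamma\tau-C\tau^2$, and its couplings are $O(\tau)$. Hence $A(\mathbf q)\ge\gamma\tau/2$.

Thus $A(\mathbf q)\ge cq^2$ everywhere, with $c$ now depending on $\tau$, and the kernel of $A$ is the doublet. Result II follows from Eq.~(\ref{F}).

\emph{4. Rigidity.} Let $Q$ project on the doublet in $X$. The gap of $A(0)$ and the vanishing velocity give
\[
\int\phi^\dagger A(\mathbf q)\phi\ge c\|(1-Q)\phi\|_{H^1}^2-Cq^2\|\phi\|^2 .
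\]
Combine this with $A(\mathbf q)\ge cq^2$ and sum over Bloch components. Any $\psi$ can then be written as $\alpha(\mathbf r)\Phi+\beta(\mathbf r)T\Phi+\psi'$, where
\[
\|\nabla\alpha\|^2+\|\nabla\beta\|^2+\|\psi'\|_{H^1}^2\le CF_* .
\]
As in Appendix A, the Poincar\'e inequality replaces $\alpha,\beta$ by bounded constants on each $U_z$. The density term of Eq.~(\ref{F}) controls $|\alpha|^2+|\beta|^2-1$. This proves Eq.~(\ref{rigid}).

\textit{Appendix C: Proof of Result III.---}
\emph{1. A uniform bound.} A solution of the GP equation is smooth. Using $|D\psi|\le\sqrt2|\nabla\psi|$, we find
\[
\tfrac14\nabla^2\rho\ge\big[(G-\kappa)\rho-\mu-2V_0-\lambda^2/2\big]\rho .
\]
Moreover $\mu\le2E/L^2+2V_0$. By the maximum principle, all minimizers considered below are bounded uniformly in $L$ and $\varepsilon$.

\emph{2. The periodic state.} Let $\Psi$ minimize $E$ among normalized $P$-even states in $X$. By symmetry it solves the full GP equation.

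The $P$-even points of $\mathcal M$ are $\Phi$ and $R\Phi$, up to phase. Let $\Xi$ be the one nearest to $\Psi$. Since $T\Phi$ and $TR\Phi$ are odd, $\|\Psi-\Xi\|$ is comparable to the distance from $\Psi$ to $\mathcal M$. On bounded sets, $E$ differs from its value at $(\lambda_*,0)$ by a functional with Lipschitz constant $O(\varepsilon)$. Therefore $E[\Psi]\le E[\Xi]$ and Eq.~(\ref{rigid}) give, per cell,
\[
c\|\Psi-\Xi\|_{H^1}^2\le F_*[\Psi]\le C\varepsilon\|\Psi-\Xi\|_{H^1}.
\]
After a symmetry operation, $\Xi=\Phi$. The chemical potentials differ by $O(\varepsilon)$, and elliptic regularity gives $\Psi=\Phi+O(\varepsilon)$ in $C^2$.

Define $F$ as in the first line of Eq.~(\ref{F}), using the actual parameters, $\Psi$ and its chemical potential. A ground state $\psi$ has $F[\psi]\le0$.

For $s=(\alpha,\beta,\alpha',\beta')$ put
\[
\Psi_s=\alpha\Psi+\beta T\Psi+\alpha'R\Psi+\beta'TR\Psi,
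\]
and define $\Phi_s$ in the same way. A \emph{label} is a unit vector $s$ with $\alpha'=\beta'=0$ or $\alpha=\beta=0$. For $G<2V_0$ we omit $\alpha'$ and $\beta'$. Then $\mathcal M$ consists of the $\Phi_s$, and the spinors spanning it are linearly independent.

Let $b(s)$ be the distance from $s$ to the circles $e^{i\vartheta}\mathbf e_j$, where $\mathbf e_j$ are the coordinate vectors. If $b(s)=0$, then $\Psi_s$ solves the GP equation. Only the $\kappa$ term of $E[\Psi_s]$ depends on the label. By Eqs.~(\ref{S}) and~(\ref{aniso}) and continuity, for small $\varepsilon$ and $\tau_0$,
\begin{equation}
F[\Psi_s]/L^2\ge c\kappa\,b(s)^2 .
\label{easy}
\end{equation}

\emph{3. Comparison with the unperturbed problem.} For each site choose a label $s_z$ that minimizes $d_z=\|\psi-\Psi_{s_z}\|_{H^1(U_z)}$. Set
\[
\Delta^2=\sum_zd_z^2,\qquad B^2=\sum_zb(s_z)^2 .
\]
Neighboring blocks, including diagonal neighbors, share a cell. Hence $|s_z-s_{z'}|\le C(d_z+d_{z'})$ for neighbors.

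Let $\nu_z$ be a smooth partition of unity made of translates of an even function supported in $(-1,1)^2$. Define
\[
\tilde\Psi=\sum_z\nu_z\Psi_{s_z},\quad\tilde\Phi=\sum_z\nu_z\Phi_{s_z},\quad\eta=\psi-\tilde\Psi .
\]
Then $\eta$ is bounded and $\|\eta\|_{H^1}\le C\Delta$. We compare $\psi$ with $\tilde\psi=\tilde\Phi+\eta$.

In $H^1(U_z)$, every label $s$ satisfies
\[
\psi-\Psi_s=\tilde\psi-\Phi_s+O\Big(\varepsilon\sum_{z'}|s_{z'}-s|\Big),
\]
where $z'$ runs over $z$ and its neighbors. Take the best label $s$ for $\tilde\psi$, at distance $\tilde d_z$. Then $|s_{z'}-s|\le C(\tilde d_z+\sum_{z''}d_{z''})$, with the sum again over $z$ and its neighbors. Squaring and summing gives $\Delta^2\le4\sum_z\tilde d_z^2$ for small $\varepsilon$. By Eq.~(\ref{rigid}),
\begin{equation}
F_*[\tilde\psi]\ge c\Delta^2 .
\label{base}
\end{equation}

Expand in $\eta$, writing $F[\psi]-F_*[\tilde\psi]=I_0+I_1+I_2$. Here $I_0=F[\tilde\Psi]-F_*[\tilde\Phi]$, the term $I_1$ is linear in $\eta$, and $I_2$ is the rest. The coefficients of the two expansions differ by $O(\varepsilon)$, so $|I_2|\le C\varepsilon\Delta^2$.

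The coefficient of $\eta$ in $I_1$ is the difference of the two GP residuals. On each cell it is a polynomial in the labels of the four vertices, with $O(\varepsilon)$ coefficients. It vanishes when these labels coincide and have $b=0$. Hence $|I_1|\le C\varepsilon(B+\Delta)\Delta$.

\emph{4. The term $I_0$.} Using the local density in Eq.~(\ref{E}), $I_0$ is a sum over cells of one fixed polynomial in the four vertex labels. This polynomial has $O(\varepsilon)$ coefficients and is invariant under a common phase. For equal labels it is bounded below by Eq.~(\ref{easy}). Expanding in label differences gives
\begin{align*}
I_0\ge{}&c\kappa B^2-C\varepsilon\Delta^2\\
&+\sum_z\sum_{l=\hat x,\hat y}\mathrm{Re}\big[\omega_l(s_z)^\dagger(s_{z+l}-s_z)\big].
\end{align*}
The $\omega_l$ are vector polynomials with $O(\varepsilon)$ coefficients, and $\omega_l(e^{i\vartheta}s)=e^{i\vartheta}\omega_l(s)$.

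Consider the labels $s_z=e^{i\mathbf k\cdot z}\mathbf e_j$. The states $\Psi_{\mathbf e_j}$ and $\Phi_{\mathbf e_j}$ are parity eigenstates, so the energy per cell is even in $\mathbf k$. Its linear term must vanish, which means $\mathrm{Im}[\omega_l(\mathbf e_j)^\dagger\mathbf e_j]=0$.

Near the $j$th circle define
\[
\Gamma_l(s)=\mathrm{Re}\big[e^{-i\vartheta}\omega_l(\mathbf e_j)^\dagger s\big],\qquad\vartheta=\arg(\mathbf e_j^\dagger s).
\]
Extend $\Gamma_l$ by a cutoff to a smooth function that is $O(\varepsilon)$ in $C^2$. By the identity just proved, $d\Gamma_l=\mathrm{Re}[\omega_l^\dagger ds]$ at every point of the circles. Each term of the sum in $I_0$ therefore equals
\[
\Gamma_l(s_{z+l})-\Gamma_l(s_z)+\varepsilon\,O\big(b(s_z)|\delta s|+|\delta s|^2\big),
\]
where $\delta s=s_{z+l}-s_z$. The differences of $\Gamma_l$ sum to zero on the torus.

Together with Eq.~(\ref{base}) and the bounds on $I_1$ and $I_2$, this gives
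\[
0\ge F[\psi]\ge(c-C\varepsilon)\Delta^2+c\kappa B^2-C\varepsilon B\Delta .
\]
The quadratic form is positive definite when $\varepsilon$ and $\varepsilon^2/\kappa$ are small, as the hypotheses of (a) ensure. So $\Delta=B=0$, and $\psi=\Psi_s$ for one label with $b(s)=0$.

For $G<2V_0$, the state $R\Psi$ is also a ground state and is close to $\Phi$. Thus $R\Psi=e^{i\vartheta}\Psi$ with small $\vartheta$, and $R^4=1$ forces $\vartheta=0$. This proves (a).

\emph{5. Outside the window.} Let $\Phi_\lambda$ be the spinor~(\ref{Phi}) for $G>2V_0$, and $\Phi(\lambda,\tau)$ for $G<2V_0$. It solves the GP equation at $\kappa=0$. For $\lambda$ near $\lambda_*$ its operator $A$ is nonnegative on $X$. In the first case this is because $A=\frac12(D+\lambda)^2-\frac12(\lambda-\lambda_0)^2$. In the second, the gap above the doublet persists.

By Eq.~(\ref{F}), $\Phi_\lambda$ minimizes the $\kappa=0$ energy on $X$. Call its energy per cell $e_\lambda$. By step 1, the minimum on $X$ at $\kappa\ge0$ is at least $e_\lambda-C\kappa$.

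Equation~(\ref{v0}) and the simple zero found in Appendix B give $|v|\ge c|\lambda-\lambda_*|$. Choose $\alpha\Phi_\lambda+\beta T\Phi_\lambda$ with velocity $-|v|$ along $x$, and multiply it by $e^{ikx}$. The energy per cell is then at most $e_\lambda-k|v|+k^2/2$. If $L\ge2\pi/|v|$, an allowed $k$ lies between $|v|/2$ and $3|v|/2$, and the energy is at most $e_\lambda-3|v|^2/8$. This is below the minimum on $X$ when $|\lambda-\lambda_*|>c_2\sqrt\kappa$, which proves (b). $\square$

\begin{thebibliography}{99}
\bibitem{lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{wu2016} Z. Wu \textit{et al.}, Science \textbf{354}, 83 (2016).
\bibitem{wang} C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. \textbf{105}, 160403 (2010).
\bibitem{wu2011} C. Wu, I. Mondragon-Shem, and X.-F. Zhou, Chin. Phys. Lett. \textbf{28}, 097102 (2011).
\bibitem{cole} W. S. Cole, S. Zhang, A. Paramekanti, and N. Trivedi, Phys. Rev. Lett. \textbf{109}, 085302 (2012).
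\bibitem{review} S. Zhang, W. S. Cole, A. Paramekanti, and N. Trivedi, arXiv:1411.2297.
\bibitem{sakaguchi} H. Sakaguchi and B. Li, Phys. Rev. A \textbf{87}, 015602 (2013).
\bibitem{konotop} C. Wang, Y. Zhang, and V. V. Konotop, arXiv:2601.04858.
\bibitem{lichen} B. Li and S. Chen, arXiv:1609.05489.
\bibitem{bronski} J. C. Bronski, L. D. Carr, B. Deconinck, and J. N. Kutz, Phys. Rev. Lett. \textbf{86}, 1402 (2001).
\bibitem{bradley} R. M. Bradley, J. E. Bernard, and L. D. Carr, arXiv:0711.1896.
\bibitem{wei} Y. Wei, C. Kong, and W. Hai, arXiv:1902.02003.
\bibitem{luo} X. Luo \textit{et al.}, arXiv:2104.09796.
\bibitem{jaming} P. Jaming and S. P\'erez-Esteva, arXiv:1703.03742.
\bibitem{dzyal} I. E. Dzyaloshinskii, Sov. Phys. JETP \textbf{20}, 665 (1965).
\bibitem{fjm} G. Friesecke, R. D. James, and S. M\"uller, Commun. Pure Appl. Math. \textbf{55}, 1461 (2002).
\end{thebibliography}

\end{document}
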